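\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bI}{\boldsymbol I}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Continuum Limits of the ABS H2 and H3$_\delta$ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the continuous counterparts, in Miwa coordinates, of the Adler--Bobenko--Suris equations H2 and H3$_\delta$ with $\delta\neq0$. With one interpolating field, every autonomous M\"obius form of these equations leads to a first-order ordinary differential equation. With one field on each of the even and odd sublattices, they are equivalent to all orders to a hierarchy of commuting local flows, whose first member has the Calogero--Degasperis equation as its scalar form. For a class of smooth periodic data containing an arbitrary function, exact lattice solutions converge to the solutions of this hierarchy, with a sharp error bound valid on the whole lattice.

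\medskip\noindent
\emph{Key words:} H2 equation; H3 equation; continuum limit; Miwa coordinates; Calogero--Degasperis equation
\end{abstract}

\section{Introduction}

Continuum limits are the main link between discrete integrable systems and soliton equations. In Miwa coordinates \cite{Miwa,WC}, a single multi-dimensionally consistent lattice equation is expected to generate a whole hierarchy of differential equations. Vermeeren \cite{V1,V2} carried out this programme for the list of Adler, Bobenko and Suris (ABS) \cite{ABS}, and two cases were left open. They are H2,
\begin{equation}\label{H2}
\big(y-\wth y\big)\big(\wt y-\wh y\big)+\big(p^2-q^2\big)\big(y+\wt y+\wh y+\wth y-p^2-q^2\big)=0,
\end{equation}
and H3$_\delta$ with $\delta\ne0$,
\begin{equation}\label{H3}
P\big(y\wt y+\wh y\,\wth y\big)-Q\big(y\wh y+\wt y\,\wth y\big)+\delta\big(P^2-Q^2\big)=0,
\end{equation}
where we will use the parametrization $P=(1-p^2)^{-1/2}$, $Q=(1-q^2)^{-1/2}$.

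A heuristic obstruction for H2 is given in \cite[Section~4.1]{V2}: removing a background solution makes the equation non-autonomous. Cho, Mesfun and Zhang \cite{CMZ} therefore replaced H2 by a coupled system for two Cauchy matrix variables. They showed that for $p,q\to\infty$ this system tends to the potential Korteweg--de Vries (KdV) equation and the time part of its Lax pair. The H2 variable contains the background $(pn+qm)^2$ and has no limit in that scheme. To our knowledge, a continuum limit in Miwa coordinates of \eqref{H2} or \eqref{H3} itself has not been found since.

In this paper we keep the background, let $p,q\to0$, and interpolate the two sublattices separately:
\begin{equation}\label{stag}
y(n,m)=\begin{cases}a(t),& n+m\ \text{even},\\ b(t),& n+m\ \text{odd},\end{cases}
\qquad t_j=\frac{np^j+mq^j}{j},\qquad x=t_1 .
\end{equation}
For H2 the limit starts with the coupled system
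\begin{equation}\label{limH2}
a_xb_x=2(a+b),\qquad
4a_{t_3}=a_{xxx}-\frac32\,\frac{a_{xx}^2-4}{a_x},\qquad
4b_{t_3}=b_{xxx}-\frac32\,\frac{b_{xx}^2-4}{b_x}.
\end{equation}
In terms of $R^2=-2(a+b)$ it yields the rational Calogero--Degasperis equation
\begin{equation}\label{CDR}
4R_{t_3}=R_{xxx}-\frac32\,\frac{R_xR_{xx}^2}{R_x^2+4}-\frac32\,\frac{R_x\big(R_x^2+4\big)}{R^2}.
\end{equation}
Our main results hold for both H2 and H3$_\delta$ and are as follows.
\begin{itemize}
\item One interpolating field is not enough, whatever M\"obius changes of variables are made, as long as the equation stays autonomous (Theorem~\ref{T-one}).
\item Under \eqref{stag} the lattice equation is equivalent, order by order, to a first-order relation between $a$ and $b$ and an explicitly generated hierarchy of commuting flows (Theorem~\ref{T-formal}).
\item Smooth periodic solutions of the flows $t_3,\dots,t_J$ are approximated by exact lattice solutions with error $O\big(|n||p|^{J+2}+|m||q|^{J+2}\big)$, uniformly on $\mathbb Z^2$ (Theorem~\ref{T-conv}).
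\end{itemize}

Several ingredients are known. The evolution equation for $a$ alone is a degenerate Krichever--Novikov equation, which is also the limit of Q1$_1$ (of Q3$_0$ in the H3 case) \cite{V2}. This agrees with the duality between these pairs of lattice equations found by Atkinson \cite{Atk}, the closest structural precursor of \eqref{stag}. The ABS equations were interpreted as superposition principles in \cite[Section~7]{ABS}, and H3$_\delta$ was related to KdV eigenfunctions in \cite{ZZZ}. The Calogero--Degasperis equations \cite{CD,MS} have recently been associated with multi-quadratic lattice equations through their B\"acklund transformations (BTs) \cite{Kol}. We use the classical BT of the modified KdV (mKdV) equation \cite{Wad} as a discrete step; see \cite{Sch} for BTs as discretizations of KdV. Our error estimate is in the spirit of the method of commuting flows \cite{KV}, and a continuous version of its telescoping argument appears in \cite{GWP}.

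Section~\ref{sec-2} proves the obstruction and introduces the two-field scheme. In Section~\ref{sec-3} we construct commuting BTs of the leading-order equation. Section~\ref{sec-4} gives the hierarchy, its scalar form and its Cauchy matrix solutions. Convergence is proved in Section~\ref{sec-5}, and Section~\ref{sec-6} contains concluding remarks. Existence and uniqueness for the limit equations are proved in the Appendix.

\section{Miwa coordinates}\label{sec-2}

\subsection{Preliminary}

We write $\wt y=y(n+1,m)$ and $\wh y=y(n,m+1)$. The left-hand side of \eqref{H2} or \eqref{H3} is denoted by $\cH(y,\wt y,\wh y,\wth y)$. To treat the two equations together, put
\[
\begin{array}{llll}
\text{H2}:& \kappa=0,& \sigma=1,& h(a,b)=2(a+b),\\[2pt]
\text{H3}_\delta:& \kappa=1,& \sigma=0,& h(a,b)=ab+\delta,
\end{array}
\qquad\qquad \gamma_p=\big(1-\kappa p^2\big)^{-1/2}.
\]
For H3$_\delta$ we have $P=\gamma_p$, $Q=\gamma_q$ and
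\begin{equation}\label{H3b}
\frac{2\cH}{P+Q}=\big(y-\wth y\big)\big(\wt y-\wh y\big)+\frac{P-Q}{P+Q}\big(y+\wth y\big)\big(\wt y+\wh y\big)+2\delta(P-Q).
\end{equation}
The edge biquadratic $\cH_{\wh y}\cH_{\wth y}-\cH\,\cH_{\wh y\,\wth y}$ is covariant under M\"obius maps of the four arguments \cite{ABS}. It equals
\begin{equation}\label{edge}
-2\big(p^2-q^2\big)\big(y+\wt y-p^2\big)\quad\text{for H2},\qquad
-\big(P^2-Q^2\big)\big(y\wt y+\delta P\big)\quad\text{for H3}_\delta .
\end{equation}
With $J$ times $t=(t_1,\dots,t_J)$, a step in the $n$-direction adds to $t$ the vector $[p]=(p,p^2/2,\dots,p^J/J)$.

\subsection{One interpolating field}

The scheme of \cite{V1,V2} first brings a lattice equation to a convenient autonomous form and then samples a single function. Consider all substitutions $y(n,m)=F_{n,m}(Y(n,m))$ with M\"obius maps $F_{n,m}$. We call the resulting polynomial in $Y$ an \emph{autonomous form} if, after clearing denominators, it is the same on every square up to a constant factor. In this subsection the parameters are arbitrary complex numbers with $p^2\ne q^2$ for H2 and $\delta PQ(P^2-Q^2)\ne0$ for H3$_\delta$.

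\begin{Proposition}\label{P-aut}
Every autonomous form is obtained from \eqref{H2}, or from \eqref{H3} with $Q$ possibly replaced by $-Q$, by applying one M\"obius map to all four arguments.
\end{Proposition}

\begin{proof}
By autonomy, the family $\Phi_{n,m}=F_{n+1,m}F_{n,m}^{-1}$ preserves the equation on every square, and so does $F_{n,m+1}F_{n,m}^{-1}$. Such a family preserves the zero set of \eqref{edge} in $\mathbb{CP}^1\times\mathbb{CP}^1$. This set consists of the lines $y=\infty$, $\wt y=\infty$ and the graph of a M\"obius map. Hence $\Phi_{n,m}(y)=\lambda y+\mu$, with coefficients depending on $(n,m)$.

For H2, preservation of $y+\wt y=p^2$ and $y+\wh y=q^2$ makes $\lambda$ constant. The quadratic part of $\cH$ is then multiplied by $\lambda^2$ and the sum of its linear coefficients by $\lambda$, so $\lambda=1$. It follows that $\wt\mu=\wh\mu=-\mu$, that is,
\[
F_{n+1,m}=F_{n,m}+(-1)^{n+m}c_1,\qquad F_{n,m+1}=F_{n,m}+(-1)^{n+m}c_2 .
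\]
Compatibility gives $c_1=c_2$. Thus $F_{n,m}=F+(-1)^{n+m}c$, and the alternating term drops out of \eqref{H2}.

For H3$_\delta$, preservation of $y\wt y=-\delta P$ and $y\wh y=-\delta Q$ gives $\mu=0$ and $\wt\lambda=\wh\lambda=1/\lambda$. The two shifts therefore multiply $F_{n,m}$ by $c_1^{(-1)^{n+m}}$ and $c_2^{(-1)^{n+m}}$, and compatibility gives $c_1^2=c_2^2$. Thus $F_{n,m}=(\pm1)^mc^{(-1)^{n+m}}F$. The factor containing $c$ drops out of \eqref{H3}, and $(-1)^m$ changes the sign of $Q$.
\end{proof}

The derivative in $t_3$ enters a Miwa expansion at order $\eps^4$, where $\eps$ is the mesh size. To obtain an evolution equation, the terms of order $\eps^2$ have to cancel. They do so only for very special functions.

\begin{Theorem}\label{T-one}
Let $\eps\to0$ along a sequence. Let $\cH_\eps$ be an autonomous form of {\rm H2} or {\rm H3}$_\delta$ whose largest coefficient has modulus one. The lattice parameters, $\delta$ and the M\"obius maps may depend on $\eps$ in any way. Let $u(t)$ be a $C^1$ function on an open set with $u_x\neq0$, and let $\lambda,\mu$ be real with $\lambda^2\ne\mu^2$. If
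\[
\cH_\eps\big(u(t),u(t+[\eps\lambda]),u(t+[\eps\mu]),u(t+[\eps\lambda]+[\eps\mu])\big)=o\big(\eps^2\big)
\]
for every $t$, then $u_x^2=\pi(u)$, where $\pi$ is a polynomial of degree at most four with constant coefficients.
\end{Theorem}

\begin{proof}
Put
\[
Z=\big(y-\wth y\big)\big(\wt y-\wh y\big),\qquad
W=\big(y-\wt y\big)\big(\wth y-\wh y\big)+\big(y-\wh y\big)\big(\wth y-\wt y\big).
\]
If $e_2$ is the second elementary symmetric polynomial of the four arguments, then $3(y+\wth y)(\wt y+\wh y)=2e_2-W$. By \eqref{H2} and \eqref{H3b}, $\cH$ is proportional to $Z-kW+G$ with $G$ totally symmetric. For H2, $k=0$ and $G$ has degree one. For H3$_\delta$, $3k=(P-Q)/(P+Q)$ and $G=2ke_2+2\delta(P-Q)$. In both cases the quartic $G(y,y,y,y)=\sum_{i=0}^4 g_iy^i$ has the invariant
\[
g_2^2-3g_1g_3+12g_0g_4=144k^2 .
\]

A M\"obius map of determinant one preserves $Z$, $W$, the symmetry of $G$ and this invariant. By Proposition~\ref{P-aut}, $\cH_\eps$ is proportional to $Z-k_\eps W+G_\eps$, where $G_\eps$ is the polarization of a quartic $\pi_\eps$ and $|k_\eps|\le c\|\pi_\eps\|$. Here $c$ is an absolute constant and $\|\cdot\|$ is a norm on coefficients. At the sample points,
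\[
Z=-\eps^2\big(\lambda^2-\mu^2\big)u_x^2+o\big(\eps^2\big),\qquad
G_\eps-k_\eps W=\pi_\eps(u)+O(\eps\|\pi_\eps\|).
\]
The coefficients of $Z-k_\eps W+G_\eps$ are $O(1+\|\pi_\eps\|)$, so the hypothesis gives
\[
\pi_\eps(u)-\eps^2\big(\lambda^2-\mu^2\big)u_x^2=o\big(\eps^2+\|\pi_\eps\|\big).
\]
If $\eps^{-2}\|\pi_\eps\|$ were unbounded, a subsequence of $\pi_\eps/\|\pi_\eps\|$ would converge to a nonzero polynomial vanishing on the range of $u$. This is impossible since $u_x\ne0$. Hence a subsequence of $\eps^{-2}\pi_\eps$ converges, and the claim follows.
\end{proof}

H1 and H3$_0$ escape this argument because they admit a global translation and a global scaling, respectively, so that Proposition~\ref{P-aut} fails for them.

\subsection{Two interpolating fields}

The way out is suggested by the plane wave factor of the H2 solitons \cite{NAH,HZ}. For small $p,q$,
\begin{equation}\label{pwf}
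\left(\frac{p+k}{p-k}\right)^{n}\left(\frac{q+k}{q-k}\right)^{m}
=(-1)^{n+m}\exp\bigg(2\sum_{j\ \mathrm{odd}}t_jk^{-j}\bigg).
\end{equation}
Moreover, $pn+qm$ is the first Miwa coordinate, so the background is simply $x^2$. Only the sign $(-1)^{n+m}$ is not a smooth function of $t$, and \eqref{stag} takes care of it.

On a square with $n+m$ even, substitution of \eqref{stag} gives
\begin{equation}\label{res}
\mathcal E=\cH\big(a(t),b(t+[p]),b(t+[q]),a(t+[p]+[q])\big).
\end{equation}
On the other squares $a$ and $b$ are interchanged. With $\eps=|p|+|q|$, equations \eqref{H2} and \eqref{H3b} yield
\begin{equation}\label{lead}
\mathcal E=-\big(p^2-q^2\big)I+O\big(\eps^3\big),\qquad I=a_xb_x-h(a,b).
\end{equation}
The leading-order equation is therefore
\begin{equation}\label{con}
a_xb_x=h(a,b).
\end{equation}
It is one equation for two functions, and so leaves an arbitrary function of $x$. It remains to show that the infinitely many higher coefficients of \eqref{res} are compatible with it and with each other.

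\section{The equation (\ref{con}) and its B\"acklund transformations}\label{sec-3}

\subsection{Derivation}

Put $g=\kappa a+2\sigma$ and $g^*=\kappa b+2\sigma$, so that $h_x=g^*a_x+gb_x$. Differentiating \eqref{con}, we see that every solution with $a_xb_x\neq0$ determines a unique function $v$ such that
\begin{equation}\label{lin}
a_{xx}+2va_x=g,\qquad b_{xx}-2vb_x=g^* .
\end{equation}
Conversely, $I$ is a first integral of \eqref{lin}. Let $B$ be an invertible solution of the Riccati equation
\begin{equation}\label{ric}
pB_x=B^2-2pvB-1,\qquad\text{i.e.,}\qquad \frac{B_x}B+2v=\frac{B-B^{-1}}p,
\end{equation}
and define
\begin{equation}\label{T}
\wt v=v+\frac{B_x}{B},\qquad
\wt a=\gamma_p\Big(a+\sigma p^2+\frac{pa_x}{B}\Big),\qquad
\wt b=\gamma_p\big(b+\sigma p^2+pBb_x\big).
\end{equation}
The first formula is the BT of the mKdV equation. Equations \eqref{lin}--\eqref{T} are invariant under
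\begin{equation}\label{inv}
(a,b,v,B)\mapsto\big(b,a,-v,B^{-1}\big),
\end{equation}
so most computations need only be done for $a$.

\begin{Proposition}\label{P-BT}
The transformation \eqref{T} preserves the system \eqref{lin} and the value of $I$. If $I=0$, then
\begin{equation}\label{nonsing}
B^2\,\wt a_xb_x=2\big(a+\wt b-p^2\big)\quad\text{for {\rm H2}},\qquad
B^2\,\wt a_xb_x=a\wt b+\delta P\quad\text{for {\rm H3}}_\delta .
\end{equation}
\end{Proposition}

\begin{proof}
From \eqref{lin} and \eqref{ric},
\[
\Big(\frac{a_x}B\Big)_x=\frac gB-\frac{B-B^{-1}}{p}\,\frac{a_x}{B}.
\]
Hence
\begin{equation}\label{Tx}
B\wt a_x=\gamma_p\Big(\frac{a_x}B+pg\Big),\qquad B^{-1}\wt b_x=\gamma_p\big(Bb_x+pg^*\big).
\end{equation}
Using $g_x=\kappa a_x$ and $\kappa\sigma=0$, we then find
\[
B\big(\wt a_{xx}+2\wt v\,\wt a_x\big)=(B\wt a_x)_x+\frac{B-B^{-1}}p\,B\wt a_x
=\gamma_p(Bg+\kappa pa_x)=B(\kappa\wt a+2\sigma).
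\]
For H2, \eqref{Tx} gives
\[
\wt a_x\wt b_x=a_xb_x+2p\big(a_x/B+Bb_x\big)+4p^2=a_xb_x+2\big(\wt a+\wt b\big)-2(a+b).
\]
For H3$_\delta$ it gives $\wt a_x\wt b_x-\wt a\wt b=\gamma_p^2(1-p^2)(a_xb_x-ab)$. Thus $I$ is preserved in both cases. Finally, $B^2\wt a_xb_x=\gamma_p(h+pBgb_x)$ when $I=0$, and this is \eqref{nonsing}.
\end{proof}

\subsection{Superposition}

Let $C$ solve \eqref{ric} with $q$ in place of $p$, and denote the corresponding transformation by a hat. Put
\begin{equation}\label{NM}
N=pB-qC,\qquad M=pC-qB,\qquad \wh B=\frac{N}{CM},\qquad \wt C=\frac{N}{BM},
\end{equation}
assuming that $N$ and $M$ are invertible. We will use the identities
\begin{equation}\label{ids}
qN+pM=\big(p^2-q^2\big)C,\qquad BN-CM=p\big(B^2-C^2\big).
\end{equation}
The two Riccati equations give
\begin{equation}\label{NMx}
N_x=B^2-C^2-2vN,\qquad M_x=\frac{(pC+qB)M-\big(p^2-q^2\big)}{pq}-2vM .
\end{equation}
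By \eqref{ids} these can be written as
\begin{equation}\label{NMlog}
\frac{N_x}N=\frac{B-\wh B^{-1}}p-2v,\qquad \frac{M_x}M=\frac{B-\wh B}p+\frac{C_x}C .
\end{equation}
It follows that $\wh B_x/\wh B=(\wh B-\wh B^{-1})/p-2\wh v$. So $\wh B$ solves \eqref{ric} with potential $\wh v$. By symmetry, $\wt C$ solves the $q$-equation with potential $\wt v$.

Now apply the $q$-step with $C$ and then the $p$-step with $\wh B$. From \eqref{T}, \eqref{Tx} and \eqref{ids} we obtain
\begin{equation}\label{double}
\wth v=v+\frac{N_x}N-\frac{M_x}M,\qquad
\wth a=\gamma_p\gamma_q\bigg(a+\sigma\big(p^2+q^2\big)+\frac{\big(p^2-q^2\big)a_x+pqMg}{N}\bigg).
\end{equation}
Both expressions are unchanged under $(p,B)\leftrightarrow(q,C)$. For $q=-p$ we have $N=M$, and they reduce to $v$ and $a$. This proves the first two assertions below.

\begin{Proposition}\label{P-sup}
With the choice \eqref{NM}, the two transformations commute. For $q=-p$ they are inverse to each other. Moreover,
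\begin{equation}\label{key}
\cH\big(a,\wt b,\wh b,\wth a\big)=\cH\big(b,\wt a,\wh a,\wth b\big)=-\gamma_p^2\gamma_q^2\big(p^2-q^2\big)I .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{inv} it suffices to compute the first expression in \eqref{key}. For H2, put $X=\wth a-a$. Then
\[
\wt b-\wh b=Nb_x+p^2-q^2,\qquad a+\wt b+\wh b+\wth a-p^2-q^2=h+X+(pB+qC)b_x ,
\]
and so $\cH=-XNb_x+(p^2-q^2)\big(h+(pB+qC)b_x\big)$. By \eqref{double},
\[
XN=\big(p^2+q^2\big)N+2pqM+\big(p^2-q^2\big)a_x=\big(p^2-q^2\big)(pB+qC+a_x),
\]
which gives \eqref{key}.

For H3$_\delta$ we have $\cH=a(P\wt b-Q\wh b)+\wth a(P\wh b-Q\wt b)+\delta(P^2-Q^2)$, where
\begin{gather*}
P\wt b-Q\wh b=P^2Q^2\big(\big(p^2-q^2\big)b+(N+pqM)b_x\big),\qquad P\wh b-Q\wt b=-PQNb_x,\\
N\wth a=PQ\big((N+pqM)a+\big(p^2-q^2\big)a_x\big),\qquad P^2-Q^2=P^2Q^2\big(p^2-q^2\big).
\end{gather*}
The terms with $N+pqM$ cancel, and \eqref{key} remains.
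\end{proof}

\section{Continuous counterparts}\label{sec-4}

\subsection{The hierarchy}

Let $\cA$ be the polynomial ring in $a,a_x,b,b_x,v,v_x,v_{xx},\dots$, with $\partial_x$ defined by \eqref{lin}. Equation \eqref{ric} has a unique formal solution $B=1+\sum_{k\ge1}p^kB_k$, given by
\begin{equation}\label{Bk}
B_1=v,\qquad 2B_k=\partial_xB_{k-1}+2vB_{k-1}-\sum_{i=1}^{k-1}B_iB_{k-i}\quad(k\ge2).
\end{equation}
With this $B$, Proposition~\ref{P-BT} shows that \eqref{T} defines a ring endomorphism $T_p$ of $\cA[[p]]$ which commutes with $\partial_x$ and fixes $I$. It is the identity modulo $p$, so its logarithm is a derivation. We define derivations $\cD_j$ of $\cA$ by
\begin{equation}\label{Dj}
T_p=\exp\bigg(\sum_{j\ge1}\frac{p^j}{j}\cD_j\bigg).
\end{equation}

\begin{Proposition}\label{P-hier}
The derivations $\cD_j$ commute with each other and annihilate $I$. One has $\cD_1=\partial_x$, and $\cD_j=0$ for even $j$. Each $\cD_jB_k$ is the $x$-derivative of a differential polynomial in $v$.
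\end{Proposition}

\begin{proof}
In $\cA[[p,q]]$ both $N$ and $M$ equal $p-q$ times a series with constant term $1$. Hence $\wh B$ in \eqref{NM} is a power series with constant term $1$. It solves the same Riccati equation as $T_qB$. The difference $d$ of two such solutions satisfies $d\,(\wh B+T_qB-2p\wh v)=pd_x$, so $d=0$ by inspection of its lowest-order term.

Proposition~\ref{P-sup} now gives $T_pT_q=T_qT_p$ and $T_{-p}=T_p^{-1}$. Thus the $\cD_j$ commute and $\ln T_p$ is odd in $p$. The identities $\cD_jI=0$ and $\cD_1=\partial_x$ follow from $T_pI=I$ and \eqref{T}. Finally, the second equation in \eqref{NMlog} reads
\begin{equation}\label{cons}
\wh B-B=p\,\big(C_x/C-M_x/M\big).
\end{equation}
So $(T_q-1)B$ is the $x$-derivative of a series of differential polynomials in $v$. The same is then true of $(\ln T_q)B$, because $T_q$ commutes with $\partial_x$.
\end{proof}

\subsection{Continuum limits}

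\begin{Theorem}\label{T-formal}
Let $a,b$ be smooth functions of $t=(t_1,\dots,t_J)$ with $a_xb_x\ne0$. The residual \eqref{res} of {\rm H2} or {\rm H3}$_\delta$ is $O\big((|p|+|q|)^{J+2}\big)$ at every $t$ if and only if
\begin{equation}\label{hier}
a_xb_x=h(a,b),\qquad a_{t_j}=\cD_ja,\qquad b_{t_j}=\cD_jb,\qquad 2\le j\le J,
\end{equation}
with $v$ defined by \eqref{lin}. The same holds for the residual on the odd squares. In particular, the lattice equation holds to all orders under \eqref{stag} exactly when $(a,b)$ solves the full hierarchy.
\end{Theorem}

\begin{proof}
By \eqref{lead}, equation \eqref{con} is necessary. Assume it, and suppose that the evolution equations hold for all indices less than some $j$ with $2\le j\le J+1$. Differentiating \eqref{lin} and using $a_x\ne0$, we get $v_{t_i}=\cD_iv$ for $i<j$. Thus $\partial_{t_i}$ agrees with $\cD_i$ on all of $\cA$ for these $i$.

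Let first $j\le J$, and put $\xi=a_{t_j}-\cD_ja$ and $\eta=b_{t_j}-\cD_jb$. Comparison of Taylor series with \eqref{Dj} gives
\begin{gather*}
b(t+[p])=T_pb+\frac{p^j}j\eta+O\big(\eps^{j+1}\big),\\
a(t+[p]+[q])=T_pT_qa+\frac{p^j+q^j}j\xi+O\big(\eps^{j+1}\big),
\end{gather*}
where $\eps=|p|+|q|$ and the formal series are truncated. By \eqref{key}, $\cH(a,T_pb,T_qb,T_pT_qa)=0$. At this point the derivatives of $\cH$ in its last three arguments are, up to $O(\eps^2)$,
\[
-(p+q)a_x,\qquad (p+q)a_x,\qquad -(p-q)b_x .
\]
Since $2j\ge j+2$, it follows that
\[
\mathcal E=-\frac1j\Big[(p+q)\big(p^j-q^j\big)a_x\eta+(p-q)\big(p^j+q^j\big)b_x\xi\Big]+O\big(\eps^{j+2}\big).
\]
The two polynomials here are $p^{j+1}-q^{j+1}\pm(p^jq-pq^j)$, which are linearly independent for $j\ge2$. So $\mathcal E=O(\eps^{j+2})$ forces $\xi=\eta=0$, and necessity follows by induction.

For $j=J+1$, the sampled values differ from the formal ones by $O(\eps^{J+1})$, and the same computation gives $\mathcal E=O(\eps^{J+2})$. This proves sufficiency. The odd squares follow from \eqref{inv}.
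\end{proof}

\subsection{Connection to the Calogero--Degasperis equation}

From \eqref{Bk},
\[
B^{-1}=1-pv+\tfrac12p^2\big(v^2-v_x\big)+\cdots,\qquad
\ln B=pv+\tfrac12p^2v_x+p^3\big(\tfrac14v_{xx}-\tfrac16v^3\big)+\cdots .
\]
The coefficient of $p^3$ in $T_p$ is $\frac16\partial_x^3+\frac13\cD_3$. Hence $4\cD_3v=v_{xxx}-6v^2v_x$, which is the mKdV flow, and
\[
2\cD_3a=3\big(v^2-v_x+\kappa\big)a_x-a_{xxx}.
\]
Eliminating $v_x$ with the derivative of \eqref{lin}, and using \eqref{inv}, we get
\begin{equation}\label{ab3}
4a_{t_3}=a_{xxx}+6vg-6v^2a_x+3\kappa a_x,\qquad
4b_{t_3}=b_{xxx}-6vg^*-6v^2b_x+3\kappa b_x .
\end{equation}
On substituting $v=(g-a_{xx})/(2a_x)$, the first equation becomes
\begin{equation}\label{KN}
4a_{t_3}=a_{xxx}-\frac32\,\frac{a_{xx}^2-(\kappa a+2\sigma)^2}{a_x}+3\kappa a_x,
\end{equation}
and $b$ satisfies the same equation. For H2 this is \eqref{limH2}.

The pair can be replaced by the single function $h=a_xb_x$. We have $h_{t_3}=g^*a_{t_3}+gb_{t_3}$ and $h_{xxx}=g^*a_{xxx}+gb_{xxx}+3\kappa h_x$. Thus \eqref{ab3} gives $4h_{t_3}=h_{xxx}-6v^2h_x$. Put
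\[
\varrho(h)=4gg^*h=\begin{cases}16h&\text{for H2},\\ 4h(h-\delta)&\text{for H3}_\delta.\end{cases}
\]
Then \eqref{con} and \eqref{lin} imply
\[
h_x^2-\varrho(h)=(gb_x-g^*a_x)^2,\qquad h_{xx}-\tfrac12\varrho'(h)=2v(gb_x-g^*a_x).
\]
Eliminating $v$, we arrive at the scalar form of the limit.

\begin{Proposition}\label{P-CD}
Wherever $h_x^2\ne\varrho(h)$, the function $h$ satisfies
\begin{equation}\label{CD}
4h_{t_3}=h_{xxx}-\frac32\,\frac{\big(h_{xx}-\frac12\varrho'(h)\big)^2}{h_x^2-\varrho(h)}\,h_x .
\end{equation}
\end{Proposition}

Up to a Galilean transformation, \eqref{CD} is the Calogero--Degasperis equation \cite{CD,MS} with its quartic degenerated to $-\varrho$. For H2, the substitution $h=-R^2$ turns it into \eqref{CDR}.

\subsection{Cauchy matrix solutions}

We recall the following from \cite{NAH,ZZ} and \cite[Section~2]{CMZ}. Let $\bK$ and $-\bK$ have no common eigenvalue, let $\bc$ be a constant vector, and put
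\[
\bK\bM+\bM\bK=\br\bc^{\rm T},\qquad S^{(i,j)}=\bc^{\rm T}\bK^j(\bI+\bM)^{-1}\bK^i\br .
\]
If $(p\bI-\bK)\wt\br=(p\bI+\bK)\br$ and $(q\bI-\bK)\wh\br=(q\bI+\bK)\br$, then
\[
y=z_0^2-2z_0S^{(0,0)}+2S^{(1,0)},\qquad z_0=pn+qm+\text{const},
\]
solves H2.

Let $S^{(i,j)}_\pm(t)$ correspond to $\br=\pm\exp\big(2\sum_{j\ \mathrm{odd}}t_j\bK^{-j}\big)\br_0$, and define
\begin{equation}\label{sol}
a=x^2-2xS_+^{(0,0)}+2S_+^{(1,0)},\qquad b=x^2-2xS_-^{(0,0)}+2S_-^{(1,0)} .
\end{equation}
The identity \eqref{pwf} holds with $\bK$ in place of $k$ when $|p|$ and $|q|$ are smaller than the moduli of the eigenvalues of $\bK$. Thus the lattice solution coincides with the samples \eqref{stag} of \eqref{sol}, and this remains true for any base point $t$. Theorem~\ref{T-formal} then gives the following.

\begin{Proposition}
The functions \eqref{sol} solve the whole {\rm H2} hierarchy \eqref{hier} wherever they are regular and $a_xb_x\ne0$. They interpolate the Cauchy matrix solutions of {\rm H2} exactly.
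\end{Proposition}

For example, with $\phi=\phi_0+\sum_{j\ \mathrm{odd}}t_jk^{-j}$, the one-soliton solution is
\[
a=(x-k)^2+k^2-2k(x-k)\tanh\phi,\qquad b=(x-k)^2+k^2-2k(x-k)\coth\phi .
\]
The flows here belong to negative powers of $\bK$, whereas those obtained in \cite{CMZ} belong to positive powers.

\section{Convergence}\label{sec-5}

\subsection{Periodic data}

In this section all quantities are real, and $\oint$ denotes integration over a fixed period $L$. Put
\[
(\alpha,\beta)=(a,b)\quad\text{for H2},\qquad (\alpha,\beta)=(\ln|a|,\ln|b|)\quad\text{for H3}_\delta .
\]
A smooth solution $U=(a,b)$ of \eqref{con} on $\mathbb R$, with $ab\ne0$ in the H3$_\delta$ case, is called \emph{admissible} if $\alpha_x,\beta_x$ are $L$-periodic and $\alpha_x>0>\beta_x$.

Such pairs contain an arbitrary function. Take any smooth periodic $h$, negative for H2 and strictly between $0$ and $\delta$ for H3$_\delta$. It prescribes $\alpha+\beta$ and a negative value of $\alpha_x\beta_x$, namely $h$ or $h/(h-\delta)$. Then $\alpha_x$ and $\beta_x$ are the positive and negative roots of a quadratic equation.

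For an admissible pair, \eqref{lin} becomes
\begin{equation}\label{feq}
\pm f_x+2vf+\kappa f^2=\kappa+2\sigma,
\end{equation}
where $f=\alpha_x$ for the upper sign and $f=-\beta_x$ for the lower sign. In particular $v$ is periodic. We will repeatedly use an elementary fact:
\begin{quote}
$(*)$ A periodic function has no zeros if its derivative has one and the same strict sign at all of them.
\end{quote}
For instance, periodic solutions of \eqref{feq} never vanish.

Fix an admissible $U_0$. Let $\cX$ be the set of admissible pairs with the same integrals $\oint B_k\,dx$, $k\ge1$, as $U_0$, and, for H3$_\delta$, with the same signs of $a$ and $b$. We identify $U$ with $(\alpha,\beta,v)$ and let $\|\cdot\|_l$ be the norm of $C^l[0,L]$. Below, $O(\cdot)$ estimates hold in each of these norms, uniformly on $\cX$.

\begin{Proposition}\label{P-bound}
The functions $v,\alpha_x,\beta_x$ are bounded on $\cX$ in every $C^l$ norm, and $\cX$ is closed under convergence in all the norms $\|\cdot\|_l$.
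\end{Proposition}

\begin{proof}
The series $A=B-pv$ satisfies $A^2-pA_x=1+p^2V$ with $V=v_x+v^2$. So the $B_k$ with $k\ge2$ are the standard conserved densities of KdV with potential $V$. We use the classical fact that each $C^l$ norm of a smooth periodic $V$ is bounded in terms of finitely many KdV integrals \cite{Lax}. At an extremum of $v$ one has $v^2=V$. Hence $v$ is bounded, and $v_x=V-v^2$ bounds its derivatives.

For H3$_\delta$, at a maximum of $f>0$ equation \eqref{feq} gives $f=\sqrt{v^2+1}-v$. For H2, division of \eqref{feq} by $f$ shows that $\oint v\,dx=\oint f^{-1}dx>0$. This number is fixed on $\cX$ because $B_1=v$, so variation of constants bounds the periodic solution $f$ of the linear equation \eqref{feq}. In both cases \eqref{feq} then bounds the derivatives of $f$. A limit of such functions again solves \eqref{feq}, and so is positive by $(*)$. The other conditions defining $\cX$ are closed.
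\end{proof}

By \eqref{T}, the increments of $\alpha$ and $\beta$ are
\begin{equation}\label{incr}
\begin{array}{lll}
p^2+p\alpha_x/B,& p^2+pB\beta_x&\text{for H2},\\[3pt]
\ln\gamma_p+\ln(1+p\alpha_x/B),\quad& \ln\gamma_p+\ln(1+pB\beta_x)\quad&\text{for H3}_\delta .
\end{array}
\end{equation}
Consequently $\cD_j\alpha$, $\cD_j\beta$, $\cD_jv$ and all their iterates are polynomials in $\alpha_x,\beta_x,v,v_x,\dots$. They are periodic, and bounded on $\cX$.

\begin{Proposition}\label{P-map}
For $U\in\cX$ and real $p\ne0$, equation \eqref{ric} has a unique positive periodic solution $B$. There is $p_0>0$ such that for $0<|p|\le p_0$, formulas \eqref{T} with this $B$ define maps $T_p\colon\cX\to\cX$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The formal series \eqref{Dj} is an asymptotic expansion of $T_pU$ as $p\to0$, in every norm $\|\cdot\|_l$ and uniformly on $\cX$.
\item[\rm(ii)] For fixed $p$, one has $\|T_pU-T_pU'\|_l\le c(p,l)\|U-U'\|_{l+1}$.
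\item[\rm(iii)] $T_pT_q=T_qT_p$ and $T_{-p}=T_p^{-1}$, and \eqref{key} holds for $p^2\ne q^2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
With $B=e^\theta$, equation \eqref{ric} reads
\begin{equation}\label{theta}
p\theta_x=2\sinh\theta-2pv .
\end{equation}
If $\sinh s>|p|\max|v|$, the interval $[-s,s]$ is invariant under this equation in one direction of $x$. The period map therefore has a fixed point, which gives a periodic solution $\theta$. Suppose that a periodic function $\theta'$ satisfies \eqref{theta} up to an error $e$. Evaluation at the extrema of $\theta-\theta'$ gives
\begin{equation}\label{max}
\max|\theta-\theta'|\le\tfrac12\max|e| .
\end{equation}
This proves uniqueness and Lipschitz dependence on $v$ in the maximum norm. Differentiating \eqref{theta} extends the latter to every $C^l$ norm when $p$ is fixed.

Next take for $\theta'$ the formal solution truncated after $p^K$. By \eqref{max}, $\theta-\theta'$ is $O(p^{K+1})$ in $C^0$. By repeated differentiation of \eqref{theta}, it is $O(p^{K+1-l})$ in $C^l$ for $l\le K+1$. Since $K$ is arbitrary, the formal series is asymptotic to $\theta$ in every $C^l$.

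Choose $p_0<1$ so that, for H3$_\delta$, the factors $1+p\alpha_x/B$ and $1+pB\beta_x$ are at least $1/2$ on $\cX$. Then (i) and (ii) follow from \eqref{incr}. The increments are periodic, so $\wt\alpha_x$ and $\wt\beta_x$ are periodic and have the same means as $\alpha_x$ and $\beta_x$. By Proposition~\ref{P-BT}, \eqref{feq} and $(*)$, they have no zeros. Hence $T_pU$ is admissible.

Now let $p^2\ne q^2$. By \eqref{NMx},
\[
N_x=\big(1-p^2/q^2\big)B^2\ \ \text{where }N=0,\qquad M_x=\big(q^2-p^2\big)/(pq)\ \ \text{where }M=0 .
\]
So $N$ and $M$ have no zeros, by $(*)$. The same is true with $v$ replaced by $sv$, $0\le s\le1$. At $s=0$ we have $B=C=1$ and $N/M=1$, hence $N/M>0$ by continuity. For $q=-p$ we have directly $N=M=p(B+C)$. In both cases $\wh B$ and $\wt C$ in \eqref{NM} are the positive periodic solutions of their Riccati equations, and Proposition~\ref{P-sup} applies.

Integration of \eqref{cons} gives $\oint\wh B\,dx=\oint B\,dx$. Expanding this as $p\to0$ with $q$ fixed shows that $T_q$ preserves every $\oint B_k\,dx$. Thus $T_q\cX\subset\cX$, and (iii) follows.
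\end{proof}

\subsection{Error estimate}

Fix an odd $J\ge3$, and omit the even times from $t$ and $[p]$. By an \emph{admissible solution} we mean a smooth solution $(a,b)$ of \eqref{hier}, defined for all $t$ and admissible in $x$ for all $t_3,\dots,t_J$. We write $U(t)$ for the pair $x\mapsto(a,b)(x+t_1,t_3,\dots,t_J)$. If $U(0)\in\cX$, then $U(t)\in\cX$ for all $t$, by the last assertion of Proposition~\ref{P-hier}.

Each flow can be imitated by a product of BTs. For odd $j$ with $3\le j\le J$, choose integers $m_i$, $1\le i\le(j+1)/2$, such that
\[
\sum_im_ii^l=0\quad(l=1,3,\dots,j-2),\qquad c_j:=\frac1j\sum_im_ii^j\ne0 .
\]
This is possible because the matrix $(i^l)$, $l=1,3,\dots,j$, is rational and invertible. Put $\Sigma_{j,\eps}=\prod_iT_{i\eps}^{m_i}$. By Proposition~\ref{P-map},
\begin{equation}\label{Sig}
\Sigma_{j,\eps}U=U+c_j\eps^j\cD_jU+O\big(\eps^{j+2}\big),\qquad \Sigma_{j,\eps}^{-1}=\Sigma_{j,-\eps}.
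\end{equation}

\begin{Proposition}\label{P-loc}
If $U(t)$ is an admissible solution with values in $\cX$, then so is $T_pU(t)$, and
\begin{equation}\label{loc}
\|T_pU(t)-U(t+[p])\|_l\le c\,|p|^{J+2},
\end{equation}
where $c$ depends only on $\cX$, $J$ and $l$.
\end{Proposition}

\begin{proof}
Let $e_j$ be the unit vector in the direction of $t_j$. By Taylor's theorem and \eqref{Sig},
\[
U\big(t+c_j\eps^je_j\big)=\Sigma_{j,\eps}U(t)+O\big(\eps^{j+2}\big).
\]
Apply $T_p$ with $p$ fixed, and use (ii), (iii) and \eqref{Sig} again:
\[
T_pU\big(t+c_j\eps^je_j\big)=\Sigma_{j,\eps}T_pU(t)+O\big(\eps^{j+2}\big)
=T_pU(t)+c_j\eps^j\cD_j\big(T_pU(t)\big)+O\big(\eps^{j+2}\big).
\]
As $j$ is odd, $\eps^j$ takes both signs. So $T_pU$ satisfies the $t_j$-equation in every norm, and the equations imply its smoothness. Also, $T_p$ commutes with translations in $x$ by the uniqueness of $B$.

The Taylor series of $U(t+[p])$ is \eqref{Dj} with the terms $j>J$ omitted from the exponent. The first nonzero omitted term has degree $J+2$. The Taylor remainder is uniformly bounded by Proposition~\ref{P-bound}, and (i) gives \eqref{loc}.
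\end{proof}

Because every $T_p$ maps solutions to solutions, the local errors simply add up. Take steps $s_1,\dots,s_K$ with $0<|s_i|\le p_0$, and put
\[
U_k(t)=T_{s_k}\cdots T_{s_1}U(t),\qquad \tau_k=[s_{k+1}]+\dots+[s_K].
\]
Then
\[
U_K(0)-U(\tau_0)=\sum_{k=0}^{K-1}\Big(T_{s_{k+1}}U_k(\tau_{k+1})-U_k\big(\tau_{k+1}+[s_{k+1}]\big)\Big).
\]
Each $U_k$ is an admissible solution in $\cX$, so \eqref{loc} yields
\begin{equation}\label{glob}
\big\|T_{s_K}\cdots T_{s_1}U(0)-U\big([s_1]+\dots+[s_K]\big)\big\|_l\le c\sum_{i=1}^K|s_i|^{J+2}.
\end{equation}

\begin{Theorem}\label{T-conv}
Let $U_0$ be admissible and let $J\ge3$ be odd. There is a unique admissible solution $(a,b)$ of \eqref{hier} with initial value $U_0$. There are constants $p_0,c>0$, depending only on $U_0$ and $J$, such that the following holds for $0<|p|,|q|\le p_0$ and $p^2\ne q^2$.

Let $y(n,m)$ be the value at $x=0$ of the first component of $T_p^nT_q^mU_0$ if $n+m$ is even, and of the second component if $n+m$ is odd. Then $y$ is an exact solution of {\rm H2}, respectively {\rm H3}$_\delta$, on $\mathbb Z^2$, and no edge biquadratic vanishes on it. If $Y(n,m)$ denotes the samples \eqref{stag} of $(a,b)$, then for all $(n,m)\in\mathbb Z^2$
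\begin{equation}\label{main}
|y(n,m)-Y(n,m)|\le c\big(|n||p|^{J+2}+|m||q|^{J+2}\big)
\end{equation}
for {\rm H2}. For {\rm H3}$_\delta$, $y$ and $Y$ have the same sign and $|\ln(y/Y)|$ obeys the same bound.
\end{Theorem}

\begin{proof}
Existence and uniqueness are proved in the Appendix. The lattice equation on every square is \eqref{key} with $I=0$. The edge biquadratics \eqref{edge} are nonzero by \eqref{nonsing}, \eqref{inv} and admissibility. Since $[-p]=-[p]$, the bound follows from \eqref{glob} with $|n|$ steps $\pm p$ and $|m|$ steps $\pm q$.
\end{proof}

For $J=3$ and $p,q$ of order $\eps$, a bounded interval of $t_3$ corresponds to $O(\eps^{-3})$ lattice steps, and the error there is $O(\eps^2)$. Convergence persists as long as $|n|+|m|=o(\eps^{-5})$.

The bound \eqref{main} is sharp. For H2 take $a=Rx-R^2/4$ and $b=-Rx-R^2/4$ with a constant $R>0$. Then $v=1/R$, and \eqref{T} gives
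\[
y(n,m)=(-1)^{n+m}\Big(np\sqrt{R^2+p^2}+mq\sqrt{R^2+q^2}\Big)-\frac{R^2}4 .
\]
The function $Y$ is obtained by replacing $p\sqrt{R^2+p^2}$ and $q\sqrt{R^2+q^2}$ by their Taylor polynomials of degree $J$. The coefficient of degree $J+2$ is nonzero. So neither the exponent nor the linear growth in \eqref{main} can be improved.

\section{Concluding remarks}\label{sec-6}

We have obtained continuum limits in Miwa coordinates for the two cases of the ABS list left open in \cite{V2,CMZ}. The limit is taken on H2 and H3$_\delta$ in their original variables, and no background is removed. It consists of the relation \eqref{con} between the two sublattices and the commuting flows \eqref{Dj}. The first nontrivial flow has the scalar form \eqref{CD}. For H2, setting $a=b$ in \eqref{con} leaves only $a=(x+\text{const})^2$ among the nonconstant solutions. This is the background met in the one-field attempts, and Theorem~\ref{T-one} shows that such rigidity cannot be removed by M\"obius changes that keep the equation autonomous.

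Two questions are not treated here. Theorem~\ref{T-conv} constructs lattice solutions from continuous data, and makes no claim about lattice solutions with arbitrary staircase initial values. We have also not derived a Lagrangian multiform for the coupled hierarchy \eqref{hier}, as was done in \cite{V2} for the other ABS equations.

\appendix
\section{Existence and uniqueness for the limit equations}

For $t=(t_3,\dots,t_J)$ and small $\eps>0$, define
\[
U_\eps(t)=\prod_{j=3,5,\dots,J}\Sigma_{j,\eps}^{\lfloor t_j/(c_j\eps^j)\rfloor}\,U_0\in\cX .
\]
The factors commute, so a step in any direction $t_j$ may be applied last. Summing \eqref{Sig} along this direction, we obtain in every norm
\begin{equation}\label{int}
U_\eps(t+se_j)-U_\eps(t)=\int_0^s\cD_jU_\eps(t+s'e_j)\,ds'+O\big(\eps^2(1+|s|)\big).
\end{equation}
The integrand is uniformly bounded. Hence the functions $U_\eps$ are locally bounded in $t$, and uniformly Lipschitz in $t$ up to an error tending to zero, in every norm $\|\cdot\|_l$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges locally uniformly in $t$, in all these norms. The limit lies in $\cX$ by Proposition~\ref{P-bound} and satisfies \eqref{int} without the error term. It is therefore a smooth admissible solution with initial value $U_0$.

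Now let $U$ be any admissible solution with this initial value. For fixed $t$, the product defining $U_\eps(t)$ consists of $O(\eps^{-J})$ maps $T_s$ with $s=O(\eps)$. By the choice of the integers $m_i$, the corresponding vectors $[s]$ add up to $(0,t_3,\dots,t_J)+O(\eps^2)$. Estimate \eqref{glob} gives $U_\eps(t)=U(0,t_3,\dots,t_J)+O(\eps^2)$. Since $U_\eps$ depends only on $U_0$, the solution is unique.

\end{document}
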